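\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The spectral type of a prevalent unitary operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size, in the sense of Haar null sets, of the conjugacy classes of the unitary group of a separable infinite dimensional Hilbert space. Darji, Elekes, Kalina, Kiss and Vidny\'anszky showed that every class is Haar null except possibly those of the bilateral shifts, and asked whether these are Haar null too. We show that the answer is no, and that in fact a prevalent unitary operator is a bilateral shift of infinite multiplicity. We also consider $k$-tuples of unitary operators, that is, representations of a free group. A prevalent tuple is a finite rank perturbation of the infinite multiple of the regular representation. For $k\geq 2$ the perturbation cannot be dispensed with: the class of this representation is not Haar null, but no class is prevalent.
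\end{abstract}

\section{Introduction and main results}

We begin by describing the problem of finding the spectral type of a typical unitary operator. We then recall prevalence, which is the meaning that we give to `typical', and state our results.

\subsection{Conjugacy classes in the unitary group}

Let $H$ be a separable infinite dimensional complex Hilbert space. With the strong operator topology, its unitary group $\U(H)$ is a Polish group. By the spectral theorem, the conjugacy class of $u\in\U(H)$ is determined by a measure class on the circle and a multiplicity function.

\begin{defn}
Let $m\in\mathbb{N}\cup\{\infty\}$. A unitary operator is a \emph{bilateral shift of multiplicity $m$} if it is unitarily equivalent to the direct sum of $m$ copies of the shift on $\ell^2(\mathbb{Z})$. Equivalently, its maximal spectral type is Lebesgue measure and its multiplicity function equals $m$ almost everywhere.
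\end{defn}

From the point of view of Baire category the typical behaviour is well understood. A generic unitary operator has singular continuous spectrum and every conjugacy class is meagre, see \cite{nadkarni}.

The measure theoretic study of conjugacy classes in large groups goes back to Dougherty and Mycielski \cite{DM}, who proved that a prevalent permutation of $\mathbb{N}$ has infinitely many infinite cycles and finitely many finite ones. Darji, Elekes, Kalina, Kiss and Vidny\'anszky \cite{DEKKV} took up the problem for $\U(H)$. They proved that every conjugacy class is Haar null, with the possible exception of the countably many classes of bilateral shifts, which they call multishifts. They asked whether all conjugacy classes are Haar null \cite[Question 5.5]{DEKKV}. As far as we know this question has remained open. Since there are continuum many classes, their theorem also does not decide whether the operators which are not shifts form a Haar null set. We settle both points.

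\subsection{Prevalence}

A Polish group which is not locally compact has no Haar measure, but it still has a natural ideal of null sets. This was introduced by Christensen \cite{christensen} for abelian groups, rediscovered in \cite{HSY}, and considered for general Polish groups in \cite{mycielski}.

\begin{defn}
Let $G$ be a Polish group. A universally measurable set $A\subseteq G$ is \emph{Haar null} if there is a Borel probability measure $\nu$ on $G$ such that
\[
\nu(aAb)=0 \qquad\text{for all } a,b\in G.
\]
Subsets of such sets are also called Haar null. A set is \emph{prevalent} if its complement is Haar null.
\end{defn}

The Haar null sets form a proper $\sigma$-ideal containing no non-empty open set, see the survey \cite{EN}. In particular, prevalent sets are dense.

Some authors, including those of \cite{DEKKV}, require $A$ to be Borel. Orbits of continuous actions of Polish groups are Borel \cite[Theorem 15.14]{kechris}, so our statements about individual conjugacy classes and their complements hold with either convention.

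\subsection{Main results}

Our main result identifies a prevalent unitary operator up to unitary equivalence.

\begin{thm}\label{main}
The bilateral shifts of infinite multiplicity form a prevalent subset of $\U(H)$.
\end{thm}

Thus exactly one conjugacy class is not Haar null, and the union of all the others is Haar null. In particular, the question in \cite{DEKKV} has a negative answer. The finite cycles which occur in the theorem of Dougherty and Mycielski have no counterpart here.

Part of the proof applies to several operators at once. Let $k\in\mathbb{N}$ and let $\Gamma$ be the free group on $k$ generators. A tuple $u=(u_1,\dots,u_k)\in\U(H)^k$ defines a unitary representation $\pi_u$ of $\Gamma$, and we call two tuples \emph{conjugate} if their representations are unitarily equivalent. Let $\lambda$ be the left regular representation of $\Gamma$ and let $\lambda_\infty$ be the direct sum of countably infinitely many copies of $\lambda$.

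We call $u$ \emph{regular} if $\pi_u$ is equivalent to $\lambda_\infty$. For $k=1$ this means that $u$ is a bilateral shift of infinite multiplicity. We call $u$ \emph{almost regular} if there is a regular tuple $u'$ such that every $u_i-u_i'$ has finite rank.

\begin{thm}\label{tuples}
For every $k\in\mathbb{N}$, the almost regular tuples form a prevalent subset of $\U(H)^k$.
\end{thm}

The next theorem gives two consequences, and shows that for $k\geq2$ we cannot remove the word `almost'. We write $\|\cdot\|_{\rm ess}$ for the norm modulo compact operators.

\begin{thm}\label{tight}
Let $k\geq2$.
\begin{itemize}
\item[(1)] For a prevalent $u\in\U(H)^k$, the representation $\pi_u$ contains $\lambda_\infty$, and so is reducible. Moreover, $\|\pi_u(f)\|_{\rm ess}=\|\lambda(f)\|$ for all $f\in\mathbb{C}[\Gamma]$.
\item[(2)] The conjugacy class of regular tuples is not Haar null.
\item[(3)] No conjugacy class is prevalent in $\U(H)^k$.
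\end{itemize}
\end{thm}

The norm identity in (1) may be viewed as an infinite dimensional counterpart of the strong asymptotic freeness of Haar unitary matrices \cite{CM}, although we do not use that theorem.

The measure that witnesses prevalence in Theorem \ref{main} is the law of a product of two independent block diagonal Haar unitaries, whose block sizes are interlaced and grow rapidly. However the product is translated, a vector which has just passed from a smaller block to a larger one is very unlikely to return to a smaller one at the next step. Orbits therefore escape to infinity.

Witness measures built from uniform choices in rapidly growing finite sets appear in \cite{DM}. We also use two classical ideas: summable matrix coefficients place a representation inside $\lambda_\infty$, and energy can be balanced between incoming and outgoing subspaces, as in the scattering theory of Lax and Phillips \cite{LP}. We prove the forms of these that we need.

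\section{Block systems}\label{blocks}

This section is deterministic. Fix $k\in\mathbb{N}$ and define integers by $D_0=0$ and
\begin{equation}\label{dims}
d_n=10^{5n}(D_{n-1}+1)^2,\qquad D_n=2(d_1+\dots+d_n)\qquad(n\geq1).
\end{equation}
In particular $d_n>2D_{n-1}$. Congruences between indices are always modulo $2k$.

\begin{defn}
A \emph{block system} consists of subspaces $H_n^-,H_n^+\subset H$ of dimension $d_n$ and operators $X_n$ on $H$, for $n\geq1$, such that
\begin{itemize}
\item[(1)] for each $j\in\{1,\dots,2k\}$ we have orthogonal decompositions
\[
H=\bigoplus_{n\equiv j}H_n^-=\bigoplus_{n\equiv j}H_n^+;
\]
\item[(2)] $X_n$ maps $H_n^-$ isometrically onto $H_n^+$ and vanishes on $(H_n^-)^\perp$.
\end{itemize}
The \emph{associated tuple} $u\in\U(H)^k$ is given by
\[
u_i=Y_{2i}Y_{2i-1},\qquad\text{where } Y_j=\sum_{n\equiv j}X_n\in\U(H).
\]
\end{defn}

We write $X_n^+=X_n$ and $X_n^-=X_n^*$, so that $X_n^\eps$ maps $H_n^{-\eps}$ onto $H_n^{\eps}$, and we define $Y_j^\pm$ in the same way. Let $E_0=\{0\}$ and
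\[
E_n=\sum_{l\leq n}(H_l^-+H_l^+),
\]
and let $F_n$ be the orthogonal projection onto $E_n$. Let $J_n^\pm$ be the image of $E_{n-1}$ under the orthogonal projection onto $H_n^\pm$, and let $R_n^\pm$ be the orthogonal projection onto $J_n^\pm$. Note that $\dim J_n^\pm\leq \dim E_{n-1}\leq D_{n-1}$. The \emph{reflection coefficients} of the system are
\[
\delta_n=\|R_n^+X_nR_n^-\|=\|R_n^-X_n^*R_n^+\|\in[0,1].
\]

A \emph{path} is a finite sequence $\gamma=((n_1,\eps_1),\dots,(n_L,\eps_L))$, with $L\geq1$, of \emph{levels} $n_t\in\mathbb{N}$ and signs $\eps_t$ such that consecutive levels are different. We put
\[
X_\gamma=X_{n_L}^{\eps_L}\cdots X_{n_1}^{\eps_1}.
\]
Given an integer $q\geq0$, set $n_0=n_{L+1}=q+\frac12$. We call $t\in\{1,\dots,L\}$ a \emph{$q$-peak} of height $n_t$ if $n_{t-1}<n_t>n_{t+1}$. Let $\omega_q(\gamma)$ be the product of the numbers $\delta_{n_t}$ over all $q$-peaks $t$, an empty product being $1$.

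\begin{lma}\label{peak}
For every path $\gamma$ and every $q\geq0$,
\[
\|F_qX_\gamma F_q\|\leq\omega_q(\gamma)\qquad\text{and}\qquad \|R_{n_L}^{\eps_L}X_\gamma R_{n_1}^{-\eps_1}\|\leq\omega_0(\gamma).
\]
\end{lma}

\begin{proof}
The definition of $J_n^{\pm}$ gives $X_n^\eps F_{n-1}=X_n^\eps R_n^{-\eps}F_{n-1}$. Taking adjoints and changing the sign gives $F_{n-1}X_n^\eps=F_{n-1}R_n^\eps X_n^\eps$.

Let $t$ be a $q$-peak, and write $n=n_t$ and $\eps=\eps_t$. In the product $F_qX_\gamma F_q$, the factor immediately to the right of $X_n^\eps$ has range in $E_{n-1}$, and the factor immediately to its left vanishes on $E_{n-1}^\perp$. So we may replace $X_n^\eps$ by $R_n^\eps X_n^\eps R_n^{-\eps}$, which has norm $\delta_n$, without changing the product. No two peaks are adjacent, so we can do this at all of them. The remaining factors are contractions, and the first inequality follows.

The second is proved in the same way. If $1$ or $L$ is a $0$-peak, then the projection needed on its outer side is already present.
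\end{proof}

\begin{lma}\label{count}
Let $q,r\geq0$ and $p_1,\dots,p_r\in\mathbb{N}$. There are at most $9^{q+p_1+\dots+p_r}$ paths whose $q$-peaks have heights $p_1,\dots,p_r$, in that order.
\end{lma}

\begin{proof}
Mark the indices $0$, $L+1$ and the $q$-peaks. Consider two consecutive marked indices, with levels $h$ and $h'$. There is no peak between them, so the levels in between form a strictly decreasing sequence of positive integers less than $h$, followed by a strictly increasing sequence of positive integers less than $h'$. Either sequence may be empty.

There are $3^m$ strictly decreasing sequences in $\{1,\dots,m\}$ with a sign attached to each term, and the same number of increasing ones. Hence each end of the path accounts for at most $3^q$ choices. A peak of height $p$, with its sign and its two adjacent sequences, accounts for at most $2\cdot 9^{p-1}\leq 9^p$ choices.
\end{proof}

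We will use these lemmas together with the inequality
\begin{equation}\label{eta}
\eta:=\sum_{p\geq1}9^p\,100^{-p}<\frac1{10}.
\end{equation}

\begin{prop}\label{regular}
If $\delta_n\leq100^{-n}$ for all $n$, then the associated tuple is regular.
\end{prop}

\begin{proof}
Write $\pi=\pi_u$. Let $w\neq1$ be a reduced word in $\Gamma$. Substituting $u_i=Y_{2i}Y_{2i-1}$ gives
\[
\pi(w)=Y_{j_L}^{\eps_L}\cdots Y_{j_1}^{\eps_1},\qquad L=2|w|.
\]
Since $w$ is reduced, $j_t\neq j_{t+1}$ for all $t$. Also, $\eps_1=+$ if $j_1$ is odd.

Let $\mathcal{P}(w)$ be the set of paths with these signs and with $n_t\equiv j_t$. Different words give disjoint sets of paths. The partial sums of the series defining $Y_j^\pm$ are contractions and converge strongly, so
\begin{equation}\label{expand}
|\langle\pi(w)x,y\rangle|\leq\sum_{\gamma\in\mathcal{P}(w)}|\langle X_\gamma x,y\rangle|\qquad(x,y\in H).
\end{equation}

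We first show that $\pi$ is contained in $\lambda_\infty$. For a unit vector $x\in E_q$, Lemmas \ref{peak} and \ref{count} give
\[
\sum_{w\neq1}|\langle\pi(w)x,x\rangle|\leq\sum_\gamma\omega_q(\gamma)\leq9^q\sum_{r\geq0}\eta^r<\infty.
\]
So the Gram matrix of the family $(\pi(w)x)_{w\in\Gamma}$ has bounded absolute row and column sums. By the Schur test, $e_w\mapsto\pi(w)x$ extends to a bounded operator $T_x:\ell^2(\Gamma)\to H$, where $(e_w)$ is the standard basis. This operator intertwines $\lambda$ and $\pi$.

Let $x$ run through a sequence of unit vectors in $\bigcup_qE_q$ with dense span, and combine the operators $T_x$ with sufficiently small positive weights. We obtain a bounded intertwiner from $\lambda_\infty$ to $\pi$ with dense range. Its polar decomposition shows that $\pi$ is equivalent to a subrepresentation of $\lambda_\infty$.

We now show that $\pi$ contains $\lambda_\infty$. Since $d_n>2D_{n-1}$, for each $n\equiv1$ we can choose a unit vector $x_n\in H_n^-$ with
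\[
x_n\perp E_{n-1}\qquad\text{and}\qquad X_nx_n\perp E_{n-1}.
\]
These vectors are orthonormal.

We claim that if $\gamma\in\mathcal{P}(w)$ and $X_\gamma x_n\neq0$, then $\gamma$ has a level greater than $n$. If $j_1\neq1$, then $n_1\neq n$, and $x_n\perp E_{n-1}$ forces $n_1>n$. If $j_1=1$, then $\eps_1=+$ and so $n_1=n$. In this case $X_nx_n\perp E_{n-1}$ forces $n_2>n$. This proves the claim.

The adjoint of $X_\gamma$ is the operator of a path in $\mathcal{P}(w^{-1})$ with the same levels in reverse order. So if $\langle X_\gamma x_n,x_{n'}\rangle\neq0$ and $q=\max\{n,n'\}$, then the highest level of $\gamma$ exceeds $q$, and is therefore the height of a $q$-peak. Both $x_n$ and $x_{n'}$ lie in $E_q$. By (\ref{expand}) and Lemmas \ref{peak} and \ref{count},
\begin{align*}
\sum_{w\neq1}|\langle\pi(w)x_n,x_{n'}\rangle|
&\leq9^q\Big(\sum_{p>q}9^p100^{-p}\Big)\sum_{r\geq1}r\eta^{r-1}\\
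&=\Big(\frac{81}{100}\Big)^q\frac{\eta}{(1-\eta)^2}\leq\Big(\frac{81}{100}\Big)^q.
\end{align*}

Choose $m$ so large that the sum of the right hand side over all $n,n'\geq m$ is less than $\frac12$. Consider the family of vectors $\pi(w)x_n$ with $w\in\Gamma$, $n\equiv1$ and $n\geq m$. By the Schur test, its Gram matrix differs from the identity by an operator of norm at most $\frac12$. The family therefore defines an intertwiner from $\lambda_\infty$ to $\pi$ which is bounded and bounded below. Its polar decomposition embeds $\lambda_\infty$ in $\pi$.

Two unitary representations, each contained in the other, are equivalent, so $u$ is regular.
\end{proof}

\begin{prop}\label{almost}
If $\delta_n\leq100^{-n}$ for all sufficiently large $n$, then the associated tuple is almost regular.
\end{prop}

\begin{proof}
Suppose that the inequality holds for $n>N$. We have $\dim J_n^-+\dim J_n^+<d_n$. So for each $n\leq N$ we may replace $X_n$ by an isometry of $H_n^-$ onto $H_n^+$, extended by zero, which maps $J_n^-$ into $H_n^+\ominus J_n^+$.

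This changes each $u_i$ by a finite rank operator and does not change any of the spaces $J_n^\pm$. The new system has $\delta_n=0$ for $n\leq N$ and the same $\delta_n$ for $n>N$, so Proposition \ref{regular} applies to it.
\end{proof}

\begin{lma}\label{contains}
If $u$ is almost regular, then $\pi_u$ contains $\lambda_\infty$.
\end{lma}

\begin{proof}
Choose a regular tuple $u'$ and a finite dimensional subspace $Z\subset H$ such that $u_i=u_i'$ on $Z^\perp$ for all $i$. Let $M$ be the closed span of $\pi_{u'}(\Gamma)Z$. Then $M^\perp$ is invariant under $\pi_{u'}$ and lies in $Z^\perp$. Hence it is invariant under $\pi_u$, and the two representations agree on it. It remains to see that $\pi_{u'}|_{M^\perp}$ is equivalent to $\lambda_\infty$.

If $k=1$, the multiplicity function of $u'|_M$ is at most $\dim Z$. So that of $u'|_{M^\perp}$ is infinite Lebesgue almost everywhere, as required.

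If $k\geq2$, the von Neumann algebra of $\Gamma$ is a $\mathrm{II}_1$ factor. Subrepresentations of $\lambda_\infty$ are then classified by their Murray--von Neumann dimension, which is additive and is at most $1$ for a cyclic subrepresentation, see \cite[Chapter 2]{JS}. Thus $M$ has finite dimension in this sense, and $M^\perp$ has infinite dimension.
\end{proof}

\section{The measure $\nu$}\label{measure}

For each $j\in\{1,\dots,2k\}$ fix an orthogonal decomposition $H=\bigoplus_{n\equiv j}H_n$ with $\dim H_n=d_n$. Let $W_1,W_2,\dots$ be independent, with $W_n$ distributed according to Haar measure on the compact group $\U(H_n)$. Put
\[
V_j=\bigoplus_{n\equiv j}W_n\qquad\text{and}\qquad g=(V_2V_1,\,V_4V_3,\,\dots,\,V_{2k}V_{2k-1}).
\]
The tuple $g$ depends continuously on $(W_n)\in\prod_n\U(H_n)$. Its law $\nu$ is therefore a compactly supported Borel probability measure on $\U(H)^k$.

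Let $a,b\in\U(H)^k$. Then $agb$ is the tuple associated with a block system in which
\[
Y_{2i-1}=V_{2i-1}b_i\qquad\text{and}\qquad Y_{2i}=a_iV_{2i}.
\]
The blocks are $H_n^-=b_i^*H_n$ and $H_n^+=H_n$ for $n\equiv2i-1$, and $H_n^-=H_n$ and $H_n^+=a_iH_n$ for $n\equiv2i$. The spaces $H_n^\pm$, and hence the spaces $J_n^\pm$, depend on $a$ and $b$ but are not random. Each $X_n$ is uniformly distributed among the isometries of $H_n^-$ onto $H_n^+$.

\begin{lma}\label{prob}
For all $a,b\in\U(H)^k$ the reflection coefficients of this system have the following properties.
\begin{itemize}
\item[(1)] Almost surely, $\delta_n<1$ for all $n$.
\item[(2)] Almost surely, $\delta_n\leq100^{-n}$ for all sufficiently large $n$.
\item[(3)] With probability at least $\frac89$, $\delta_n\leq100^{-n}$ for all $n$.
\end{itemize}
\end{lma}

\begin{proof}
By finite dimensionality, $\delta_n=1$ only if $X_nJ_n^-\cap J_n^+\neq\{0\}$. The space $X_nJ_n^-$ is a uniformly distributed subspace of $H_n^+$, so it has the same law as the span of $\dim J_n^-$ independent standard Gaussian vectors. Since $\dim J_n^-+\dim J_n^+<d_n$, it almost surely meets $J_n^+$ only in $0$. This gives (1).

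For unit vectors $x\in H_n^-$ and $y\in H_n^+$ we have $\mathbb{E}|\langle X_nx,y\rangle|^2=1/d_n$. Bounding the operator norm by the Hilbert--Schmidt norm,
\[
\mathbb{E}\,\delta_n^2\leq\frac{\dim J_n^-\,\dim J_n^+}{d_n}\leq\frac{D_{n-1}^2}{d_n}\leq10^{-5n}
\]
by (\ref{dims}). Markov's inequality gives $\mathbb{P}(\delta_n>100^{-n})\leq10^{-n}$. Now (2) follows from the Borel--Cantelli lemma, and (3) from a union bound.
\end{proof}

\section{Proofs of Theorems \ref{tuples} and \ref{tight}}

Both theorems follow quickly from the previous two sections.

\begin{proof}[Proof of Theorem \ref{tuples}]
The regular tuples form a Borel set, being an orbit. For each $r$, the condition that every $u_i-u_i'$ has rank at most $r$ is closed in $(u,u')$. So the set $\mathcal{A}$ of almost regular tuples is the projection of a Borel set. It is therefore analytic, and hence universally measurable \cite[Theorem 21.10]{kechris}.

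By Lemma \ref{prob}(2) and Proposition \ref{almost}, for all $a,b\in\U(H)^k$ we have $agb\in\mathcal{A}$ almost surely. Thus $\nu$ vanishes on every two-sided translate of the complement of $\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
(1) Let $u$ be almost regular. By Lemma \ref{contains}, $\pi_u$ contains $\lambda_\infty$. If $u'$ is a regular tuple differing from $u$ by finite rank operators, then $\pi_u(f)-\pi_{u'}(f)$ has finite rank for every $f\in\mathbb{C}[\Gamma]$. Hence
\[
\|\pi_u(f)\|_{\rm ess}=\|\lambda_\infty(f)\|_{\rm ess}=\|\lambda(f)\|.
\]
The result now follows from Theorem \ref{tuples}.

(2) Let $\mathcal{R}$ be the Borel set of regular tuples. By Lemma \ref{prob}(3) and Proposition \ref{regular},
\[
\nu\{g:gb\in\mathcal{R}\}\geq\tfrac89\qquad\text{for all } b\in\U(H)^k.
\]
Let $\mu$ be any Borel probability measure on $\U(H)^k$. Integrating in $b$ with respect to $\mu$ and applying Fubini's theorem, we find $g$ with $\mu(g^{-1}\mathcal{R})\geq\frac89$. So $\mathcal{R}$ is not Haar null.

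(3) Suppose that a conjugacy class $\mathcal{C}$ is prevalent, and write $\Delta_u=\sum_{i=1}^k(u_i+u_i^*)$. The class $\mathcal{C}$ meets the prevalent set in (1). By Kesten's computation of the corresponding norm in the regular representation \cite{kesten}, it follows that
\begin{equation}\label{kesten}
\|\Delta_u\|_{\rm ess}=2\sqrt{2k-1}<2k\qquad\text{for all } u\in\mathcal{C}.
\end{equation}

On the other hand, $\mathcal{C}$ is dense. Given $c\in[-2k,2k]$, there is a tuple $v$ of scalar unitaries with $\Delta_v=c$. Approximating $v$ by members $u$ of $\mathcal{C}$, we can make $\|(\Delta_u-c)x\|$ arbitrarily small for a fixed unit vector $x$. The self-adjoint operators $\Delta_u$ with $u\in\mathcal{C}$ all have the same spectrum, so this spectrum contains $c$.

The spectrum is therefore the whole interval $[-2k,2k]$. As this has no isolated points, it is also the essential spectrum, which contradicts (\ref{kesten}).
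\end{proof}

We do not know whether, for $k\geq2$, the class of regular tuples is the only one which is not Haar null.

\section{Proof of Theorem \ref{main}}

Throughout this section $k=1$. By Proposition \ref{almost} and Lemma \ref{contains}, the remaining task is to show that the finitely many large reflection coefficients do not create any singular spectrum. We will show that an orbit sends only a finite amount of energy into and out of the low levels, and then that the low levels cannot trap it.

Fix a block system such that
\begin{equation}\label{hyp}
\delta_n<1\ \text{ for all } n,\qquad \delta_n\leq100^{-n}\ \text{ for all } n>N_0,
\end{equation}
for some $N_0$. It is convenient to apply $Y_1$ and $Y_2$ one at a time. Let $\HH=H\oplus H$ and define a unitary operator $S$ on $\HH$ by
\[
S(x,y)=(Y_2y,Y_1x).
\]
Then $S^2=(Y_2Y_1)\oplus(Y_1Y_2)$, so the associated operator $u=Y_2Y_1$ is a direct summand of $S^2$.

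Let $\iota_n:H\to\HH$ be the inclusion of the first summand if $n$ is odd and of the second if $n$ is even. Put $B_n=\iota_nH_n^-$, so that $\HH=\bigoplus_{n\geq1}B_n$, and note that $S\iota_nx=\iota_{n+1}X_nx$ for $x\in H_n^-$.

Let $\Pi_n$ be the orthogonal projection onto $B_n$, and let $\widehat\Pi_n=S\Pi_nS^*$ be the projection onto $SB_n=\iota_{n+1}H_n^+$. Put $Q_0=0$ and $Q_n=\Pi_1+\dots+\Pi_n$. The spaces $B_n$ and $SB_n$ lie in different summands of $\HH$, so
\begin{equation}\label{offdiag}
\Pi_nS\Pi_n=0\qquad\text{and}\qquad\widehat\Pi_n\Pi_n=0.
\end{equation}
Both $Q_{n-1}\HH$ and $SQ_{n-1}\HH$ are contained in $E_{n-1}\oplus E_{n-1}$, and hence
\begin{equation}\label{ranges}
\Pi_nSQ_{n-1}\HH\subseteq\iota_nJ_n^-\qquad\text{and}\qquad\widehat\Pi_nQ_{n-1}\HH\subseteq\iota_{n+1}J_n^+.
\end{equation}

Our first lemma expresses the fact that there is no trapping.

\begin{lma}\label{notrap}
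Let $n\geq0$ and let $(v_t)_{t\geq0}$ be a sequence in $Q_n\HH$ with $\sum_t\|v_{t+1}-Sv_t\|^2<\infty$. Then $\sum_t\|v_t\|^2<\infty$.
\end{lma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $z\in H_n^-$ we have
\[
X_nz=R_n^+X_nR_n^-z+R_n^+X_n(1-R_n^-)z+(1-R_n^+)X_nz.
\]
Taking norms,
\begin{equation}\label{angle}
(1-\delta_n)\|z\|\leq\dist(z,J_n^-)+\dist(X_nz,J_n^+).
\end{equation}

Put $r_t=v_{t+1}-Sv_t$. By (\ref{offdiag}), for $t\geq1$,
\begin{align*}
\Pi_nv_t&=\Pi_nSQ_{n-1}v_{t-1}+\Pi_nr_{t-1},\\
S\Pi_nv_t=\widehat\Pi_nSv_t&=\widehat\Pi_nQ_{n-1}v_{t+1}-\widehat\Pi_nr_t.
\end{align*}
Together with (\ref{ranges}) and (\ref{angle}), this gives
\[
(1-\delta_n)\|\Pi_nv_t\|\leq\|r_{t-1}\|+\|r_t\|.
\]
Since $\delta_n<1$, the sequence $(\Pi_nv_t)$ is square summable. It follows that $Q_{n-1}v_t=v_t-\Pi_nv_t$ satisfies the hypothesis of the lemma with $n-1$ in place of $n$, so it is square summable too.
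\end{proof}

Now fix $N\geq N_0$, and write $Q=Q_N$, $Q^\perp=1-Q$ and $\KK=Q\HH$. Let $C_+$ and $C_-$ be the orthogonal projections onto the finite dimensional spaces $Q^\perp S\KK$ and $Q^\perp S^*\KK$, which we think of as outgoing and incoming respectively. Then $Q+C_+$ is the projection onto $\KK+S\KK$, and $Q+C_-$ is the projection onto $\KK+S^*\KK$. Since $S$ maps the latter space onto the former,
\begin{equation}\label{balance}
(Q+C_+)S=S(Q+C_-).
\end{equation}
The next lemma shows that very little of what goes out comes back.

\begin{lma}\label{return}
We have $\displaystyle\sum_{r\geq0}\|C_-(Q^\perp S)^rC_+\|\leq\frac19$.
\end{lma}

\begin{proof}
Put $L=r+1$ and insert $Q^\perp=\sum_{n>N}\Pi_n$. This expresses $C_-(Q^\perp S)^rC_+$ as a strong limit of sums of the operators
\[
C_-\Pi_{n_L}(S\Pi_{n_{L-1}})\cdots(S\Pi_{n_1})C_+=(S\Pi_{n_L}C_-)^*(S\Pi_{n_L})\cdots(S\Pi_{n_1})C_+,
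\]
where $n_1,\dots,n_L>N$. Such an operator vanishes unless the levels alternate in parity. When they do, let $\gamma$ be the path with these levels and all signs $+$.

For $n>N$, the range of $\Pi_nC_+$ is $\Pi_nS\KK$ and the range of $S\Pi_nC_-$ is $\widehat\Pi_n\KK$. By (\ref{ranges}) these are contained in $\iota_nJ_n^-$ and $\iota_{n+1}J_n^+$ respectively. So the operator above has norm at most
\[
\|R_{n_L}^+X_\gamma R_{n_1}^-\|\leq\omega_0(\gamma),
\]
by Lemma \ref{peak}.

Each of these paths has at least one $0$-peak, namely at its highest level, and all its peaks have height greater than $N_0$. By Lemma \ref{count}, (\ref{hyp}) and (\ref{eta}), the sum of $\omega_0(\gamma)$ over these paths, of all lengths, is at most $\sum_{m\geq1}\eta^m\leq\frac19$.
\end{proof}

\begin{lma}\label{escape}
For every $x\in\KK$ we have $\sum_{t\geq0}\|QS^tx\|^2<\infty$.
\end{lma}

\begin{proof}
For $t\geq0$ put
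\[
x_t=S^tx,\qquad v_t=Qx_t,\qquad \alpha_t=C_-x_t,\qquad \beta_t=C_+x_{t+1}.
\]
Applying (\ref{balance}) to $x_t$ gives
\begin{equation}\label{step}
v_{t+1}+\beta_t=S(v_t+\alpha_t).
\end{equation}
Since $\alpha_t,\beta_t\perp\KK$, we obtain $\|v_{t+1}\|^2+\|\beta_t\|^2=\|v_t\|^2+\|\alpha_t\|^2$. Let
\[
a_T=\Big(\sum_{t=0}^T\|\alpha_t\|^2\Big)^{1/2}\qquad\text{and}\qquad b_T=\Big(\sum_{t=0}^T\|\beta_t\|^2\Big)^{1/2}.
\]
Summing over $t$ gives $b_T^2\leq\|x\|^2+a_T^2$, so
\begin{equation}\label{energy}
b_T\leq\|x\|+a_T.
\end{equation}

Let $\xi_t=Q^\perp Sv_t$, which lies in the range of $C_+$. By (\ref{step}), $\xi_t=\beta_t-Q^\perp S\alpha_t$, and so $\|\xi_t\|\leq\|\alpha_t\|+\|\beta_t\|$. We have $Q^\perp x_0=0$ and $Q^\perp x_{t+1}=Q^\perp S(Q^\perp x_t)+\xi_t$. Solving this recursion and applying $C_-$ gives
\[
\alpha_t=\sum_{s=0}^{t-1}C_-(Q^\perp S)^{t-1-s}C_+\,\xi_s.
\]
By Lemma \ref{return}, Young's inequality for convolutions and (\ref{energy}),
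\[
a_T\leq\tfrac19(a_T+b_T)\leq\tfrac19(\|x\|+2a_T).
\]
Hence $a_T\leq\|x\|/7$ for every $T$, and by (\ref{energy}) both $(\alpha_t)$ and $(\beta_t)$ are square summable. By (\ref{step}), so is $v_{t+1}-Sv_t=S\alpha_t-\beta_t$. Lemma \ref{notrap} completes the proof.
\end{proof}

\begin{prop}\label{shift}
If a block system with $k=1$ satisfies {\rm(\ref{hyp})}, then $u=Y_2Y_1$ is a bilateral shift of infinite multiplicity.
\end{prop}

\begin{proof}
Let $N\geq N_0$ and $x\in Q_N\HH$. For $t\geq0$,
\[
|\langle S^{-t}x,x\rangle|=|\langle S^tx,x\rangle|\leq\|Q_NS^tx\|\,\|x\|.
\]
By Lemma \ref{escape}, the spectral measure of $x$ for $S$ has square summable Fourier coefficients, and so is absolutely continuous. Such vectors $x$ are dense in $\HH$ and the absolutely continuous subspace is closed. Hence $S$ has purely absolutely continuous spectrum. The same is then true of $S^2$ and of its direct summand $u$.

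By Proposition \ref{almost} and Lemma \ref{contains}, $u$ has a direct summand which is a bilateral shift of infinite multiplicity. So its maximal spectral type is Lebesgue measure and its multiplicity function is infinite almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the measure of Section \ref{measure} with $k=1$, and let $a,b\in\U(H)$. By Lemma \ref{prob}(1) and (2), the block system which gives $agb$ almost surely satisfies (\ref{hyp}) for some $N_0$. By Proposition \ref{shift}, $agb$ is almost surely a bilateral shift of infinite multiplicity.

These shifts form a single conjugacy class, which is a Borel set, and we have shown that $\nu$ vanishes on every two-sided translate of its complement.
\end{proof}

\end{document}
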